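# On Handlebodies and a Hawking–Page Transition in the Coloured Boulatov Model

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine which 3-manifolds dominate the transition amplitudes of the coloured Boulatov model when the boundary is a torus. We use the heat kernel regularization at scale $N$ and work order by order in the coupling.

Let the boundary triangulation have $2k$ triangles, and let $\ell$ be the length of its shortest non-contractible cycle visiting all three colours. We prove that the sum over manifolds is of order $N^{3(3-k-\ell)}$. Only solid tori contribute at this order, and their meridians are precisely the classes of these shortest cycles. The leading term is a convergent series at small coupling, and the dominant topology jumps when the shape of the boundary is varied.

For boundaries of arbitrary genus $g$, we prove an upper bound which only handlebodies can saturate. It gives the leading exponent up to an error $O(g^2)$ that does not depend on the size of the boundary.

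## Introduction

A quantum theory of gravity which sums over topologies should explain how a boundary selects the bulk that fills it. In three-dimensional anti-de Sitter gravity, a boundary torus prefers the solid torus in which its shortest cycle is contractible. The exchange of dominance between two such fillings is the Hawking–Page transition [HP83, MW10]. For higher genus, an analogous rule has been proposed as a heuristic [MW18]. These statements compare classical solutions. In the Boulatov model [Bou92], the sum over topologies is generated by a field theory, and one can ask the question for all 3-manifolds at once.

G. Schmid [Sch22] defined transition amplitudes of the coloured Boulatov model and organized them as a topological expansion. He proved a factorization for the simplest spherical boundary, and he computed the amplitudes of certain solid tori and their connected sums with closed manifolds. He left open which topology dominates and how the remaining manifolds with torus boundary contribute. C. Goeller, D. Oriti and G. Schmid [GOS23] then treated arbitrary spherical boundaries. They showed that balls dominate the sum over manifolds, in analogy with the dominance of spheres in the free energy [Gur11]. The leading order for boundaries of positive genus remained open.

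We solve this problem for every toroidal boundary (Theorem 4.1). For arbitrary genus, we show that the suppression of the amplitude grows linearly with the length of the shortest cut that makes the boundary planar (Theorem 3.3). Both results concern the sum over manifolds, as does the leading-order theorem of [GOS23]. We make no claim about pseudomanifolds, which need not be subleading.

Several ingredients come from earlier work. Integrating out faces one at a time is standard in power counting [FGO09], and the Gaussian analysis of heat kernel amplitudes follows [BS12, BCO+14]. Cutting handlebodies along discs is used to compute amplitudes in [DGH10] and to fill triangulated surfaces in [KLM15]. Amplitude bounds based on crystallization theory appear in [Car13]. It is shown in [BB21] that handlebodies minimize the number of tetrahedra when the boundary graph is contracted. The use of $\mathbb Z_2$-homology to bound the size of a triangulation is in the spirit of [JRT09].

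The new step is Proposition 2.3. It turns a smallest carrier of the homology that dies in the bulk into an order of integration. This controls the size of the triangulation and the divergences caused by its topology at the same time.

### Plan of this Paper

Section 1 fixes the setting. Section 2 bounds the amplitude of an arbitrary manifold and analyses the case of equality. Section 3 constructs handlebodies with large amplitudes and proves the theorem for arbitrary genus. Section 4 treats the torus and applies the result to the boundary graphs of [Sch22].

## 1. The Coloured Boulatov Model and its Manifold Sector

In this section we introduce the graphs to be summed over, the boundary invariant which governs their amplitudes, and the regularization.

### 1.1 Fillings and the Planarizing Length

Fix a connected bipartite $(2+1)$-coloured graph $\gamma$ with $2k$ vertices. It is dual to a triangulation $\Gamma$ of a closed orientable surface, whose genus we assume to be $g\geq1$. The vertices of $\Gamma$ carry the colours $1,2,3$.

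In all our triangulations, the vertices of a simplex have distinct colours, and two simplices may share several faces. A *cycle* is a simple closed edge path, possibly of length two. Subgraphs have no isolated vertices, and $|A|$ is the number of edges of $A$. A subgraph or path is *tricoloured* if it has vertices of all three colours.

**Definition 1.1** (Fillings). A *filling* of $\gamma$ is a connected, bipartite, open $(3+1)$-coloured graph $\mathcal G$ such that all external legs have colour $0$, $\partial\mathcal G=\gamma$, and the dual complex is a manifold $M$. We write $2p$ for its number of internal vertices.

For a filling we have $\partial M=\Gamma$, and all $123$-bubbles are spheres [Sch22, Sec. 3.2.2]. Closed faces of $\mathcal G$ are dual to interior edges of $M$, and open faces correspond to edges of $\gamma$. We count fillings up to isomorphisms fixing $\gamma$, so all symmetry factors equal one.

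**Definition 1.2** (Planarizing Length). A subgraph $A$ of the 1-skeleton of $\Gamma$ is *planarizing* if every component of $\Gamma\setminus A$ has genus zero. The *planarizing length* $\ell$ of $\gamma$ is the least number of edges of a tricoloured planarizing subgraph.

**Lemma 1.3** (The Case of the Torus). If $g=1$, then $\ell$ is the length of the shortest non-contractible tricoloured cycle. Every non-contractible cycle has length at least $\ell-1$.

*Proof.* Suppose a cycle has only two colours. Replace one of its edges by the other two sides of an adjacent triangle. This *detour* produces a homotopic tricoloured cycle with one more edge.

On a torus, a subgraph is planarizing exactly when it contains a non-contractible cycle $C$. If the subgraph is tricoloured and $C$ is not, then the subgraph has at least $|C|+1$ edges. Both claims follow. ∎

### 1.2 Regularization and Transition Amplitudes

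The sharp cut-off used in [Sch22, GOS23] changes sign, which obstructs direct estimates. As in [BS12, BCO+14], we use the heat kernel
$$\delta^N(h):=\sum_{j\in\mathbb N_0/2}(2j+1)\,e^{-j(j+1)/N^2}\chi_j(h),\qquad \delta:=\delta^N(\mathbb 1)\sim2\sqrt\pi\,N^3 .$$
It is a central probability density with $0<\delta^N\leq\delta$ and $\delta\geq1$. We need the following standard limits as $N\to\infty$ [Cam90], with the norm on $\mathfrak{su}(2)$ that matches the Casimir $j(j+1)$.

- **(H1)** If $\exp(\xi/N)$ has density $\delta^N$, with $\xi/N$ its principal logarithm, then $\xi$ converges in law to the Gaussian with density proportional to $e^{-|\xi|^2/4}$.
- **(H2)** The ratio $\delta^N(\exp(\xi/N))/\delta$ converges to $e^{-|\xi|^2/4}$ locally uniformly in $\xi$. The ratio $\delta^N/\delta$ converges to $0$ uniformly outside every neighbourhood of $\mathbb 1$.

A *boundary state* is a continuous gauge-invariant function $\psi$ of group elements on the edges of $\gamma$, for example a spin network function. Let $\psi^N$ be its convolution with $\delta^N$ in every argument. Then $\psi^N$ is gauge-invariant, $\|\psi^N\|_\infty\leq\|\psi\|_\infty$, and $\psi^N\to\psi$ uniformly. Integrating over the boundary variables in the amplitude of [Sch22, Sec. 3.3.3] gives
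$$\langle\mathcal A_{\mathcal G}|\psi\rangle=\Big(\frac{\lambda\bar\lambda}{\delta}\Big)^{p}\int\prod_e\mathrm dh_e\prod_{f\text{ closed}}\delta^N(H_f)\;\psi^N\big(\{H_f\}_{f\text{ open}}\big),\tag{1}$$
where $H_f$ is the holonomy along the face $f$ and $\lambda\neq0$ is the coupling.

**Definition 1.4** (Manifold Sector). The transition amplitude restricted to manifolds is the formal power series in $\lambda\bar\lambda$
$$\langle\mathcal Z_{\mathrm{man}}|\psi\rangle:=\sum_{\mathcal G\text{ filling of }\gamma}\langle\mathcal A_{\mathcal G}|\psi\rangle .$$
Each coefficient is a finite sum, and limits are taken coefficient by coefficient.

## 2. Power Counting for Manifolds with Boundary

We first reduce the estimate of (1) to the problem of ordering a set of triangles. We then construct a good ordering from the homology of the bulk. Throughout this section, $\mathcal G$ is an arbitrary filling.

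### 2.1 The Horizontal Complex

Call a simplex of $M$ *horizontal* if it has no vertex of colour $0$. The horizontal triangles are dual to the edges of colour $0$, and they include all triangles of $\Gamma$.

Let $b$ be the number of $123$-bubbles. The tetrahedra of each such bubble form a cone over a sphere. Choose a set $T$ of $b-1$ edges of colour $0$ which joins the bubbles in a tree. Gluing the cones along the triangles dual to $T$ produces a 3-ball $B$.

Let $Y$ be the set of the remaining interior horizontal triangles. The manifold $M$ arises from $B$ by identifying triangles of $\partial B$ in pairs, one pair for each element of $Y$. The image of $\partial B$ is the 2-complex
$$X:=\Gamma\cup Y,$$
which contains all horizontal edges and vertices. Thus $M$ is $X$ with one 3-cell attached.

Put $y=|Y|$, and let $\varepsilon$ and $v$ be the numbers of interior horizontal edges and vertices. There are $p-k$ internal edges of colour $0$, and $\chi(M)=\chi(\Gamma)/2=1-g$. Hence
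$$y=p-k-b+1,\qquad v-\varepsilon+y=g.\tag{2}$$

**Definition 2.1** (Productive Triangles). Let $t_1,\dots,t_y$ be an ordering of $Y$. The triangle $t_i$ is *productive* if one of its sides is an interior edge which belongs to none of $t_1,\dots,t_{i-1}$. If there are $R$ productive triangles, we set
$$s:=y-R,\qquad\kappa:=R+g-v .$$

### 2.2 Integration along an Ordering

**Proposition 2.2** (Power Counting). Every ordering of $Y$ yields a presentation $\pi_1(M)=\langle x_1,\dots,x_s\mid r_1,\dots,r_u\rangle$ such that the quantity
$$I_N(\psi):=(\lambda\bar\lambda)^{-p}\,\delta^{k+\kappa-1}\langle\mathcal A_{\mathcal G}|\psi\rangle$$
has the following properties.

1. $|I_N(\psi)|\leq\|\psi\|_\infty$ for all $N$.
2. If some $r_i$ is non-trivial in the free group on $x_1,\dots,x_s$, then $I_N(\psi)\to0$.
3. Otherwise $\pi_1(M)$ is free of rank $s$, and
$$I_N(\psi)\longrightarrow\int_{\mathrm{SU}(2)^s}\mathrm dx\;w_{\mathcal G}(x)\,\psi(\rho_x|_\Gamma).$$
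Here $\rho_x$ is the flat connection with holonomies $x$. The function $w_{\mathcal G}$ is continuous, invariant under conjugation and independent of $\psi$, and $0<w_{\mathcal G}\leq1$.

*Proof.* Choose a spanning tree in every $123$-bubble. Together with $T$ and the external legs, these trees form a spanning tree of $\mathcal G$. By gauge invariance we may set $h_e=\mathbb 1$ on it. We now *solve* faces one after another. This means that we replace an edge variable occurring once in $H_f$ by the new variable $U_f:=H_f$.

In a bubble, the edges outside its spanning tree are dual to a spanning tree of the dual planar graph. Working from the leaves to a root, we solve all faces of the bubble except the root. This replaces all remaining variables of the bubble.

Next we treat the edges dual to $t_y,\dots,t_1$, in this order. If $t_i$ is not productive, we keep its variable and call it one of $x_1,\dots,x_s$. If $t_i$ is productive, take a side as in Definition 2.1. The closed face dual to this side contains the variable of $t_i$ exactly once. Its other variables belong to the bubbles or to triangles $t_j$ with $j>i$. We solve this face.

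The change of variables is triangular and preserves the Haar measure. The closed faces are those of the bubbles together with the $\varepsilon$ faces dual to interior horizontal edges. So $u=b+\varepsilon-R$ of them remain unsolved, and (2) gives $u-p=1-k-\kappa$. Therefore
$$I_N(\psi)=\int_{\mathrm{SU}(2)^s}\mathrm dx\;\mathbb E\Big[\prod_{f\text{ unsolved}}\frac{\delta^N(H_f)}{\delta}\;\psi^N\Big],\tag{3}$$
where the $U_f$ are independent with density $\delta^N$. This proves the first claim.

Attaching the closed faces to $\mathcal G$ gives a complex with fundamental group $\pi_1(M)$. Setting all $U_f=\mathbb 1$ eliminates the solved edges by Tietze transformations. The unsolved holonomies become words $r_i(x)$, which gives the presentation.

Suppose some $r_i$ is non-trivial. Since $\mathrm{SU}(2)$ contains free groups of every finite rank, $\{x: r_i(x)=\mathbb 1\}$ is a proper real-analytic subset of $\mathrm{SU}(2)^s$ and has measure zero. Outside this set, the expectation in (3) tends to zero by (H1) and (H2). Dominated convergence proves the second claim.

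Suppose all $r_i$ are trivial, and write $U_f=\exp(\xi_f/N)$. For bounded $\xi$, each unsolved holonomy has the form
$$H_f=\exp\big(N^{-1}\Lambda_f(x)\xi+O(N^{-2})\big),$$
where $\Lambda_f(x)$ is linear and depends continuously on $x$. The open holonomies converge to those of $\rho_x|_\Gamma$, because each open face is homotopic in $M$ to the corresponding edge of $\gamma$. By (H1), (H2) and dominated convergence, the third claim holds with
$$w_{\mathcal G}(x)=\mathbb E\exp\Big(-\tfrac14\sum_{f\text{ unsolved}}|\Lambda_f(x)\xi|^2\Big),\tag{4}$$
where $\xi$ is now Gaussian. Invariance under conjugation follows by conjugating $x$ and $\xi$ simultaneously. ∎

### 2.3 An Ordering from Homology

**Proposition 2.3** (Homological Bound). There is an ordering of $Y$ with $\kappa\geq\ell-2g$ and the following property. If $\kappa=\ell-2g$ and $\pi_1(M)$ is free of rank $s$, then $M$ is a handlebody. In that case, a complete system of meridians is represented by closed edge paths in $\Gamma$ of total length at most $\ell$. The total length is at most $\ell-1$ if these paths use only two colours.

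*Proof.* All homology groups have coefficients in $\mathbb Z_2$.

*Step 1: A minimal carrier.* For $S\subset Y$, let $\mathcal C(S)$ be the space of 2-chains supported in $S$ whose boundary lies in $\Gamma$. The space $\mathcal C(Y)=H_2(X,\Gamma)$ surjects onto $H_2(M,\Gamma)$. Hence the boundary map sends it onto
$$L:=\ker\big(H_1(\Gamma)\to H_1(M)\big).$$
By Poincaré–Lefschetz duality, $L=L^\perp$ for the intersection form, and so $\dim L=g$.

Choose $Z\subset Y$ minimal under inclusion such that $\mathcal C(Z)\to L$ is onto. This map is then injective. Indeed, a non-zero chain in its kernel could be used to remove one of its triangles from all other chains without changing their images. Thus $\dim\mathcal C(Z)=g$.

By minimality, every triangle of $Z$ occurs in some chain of $\mathcal C(Z)$. Consequently, each interior edge $e$ of $Z$ lies in $d(e)\geq2$ triangles of $Z$. Divide $Z$ into components, where two triangles are adjacent if they share an interior edge. The space $\mathcal C(Z)$ is the direct sum of the spaces of the components, and none of these vanishes. So there are $q\leq g$ components, and each has a side in $\Gamma$.

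Let $A$ be the subgraph formed by the sides of triangles of $Z$ which lie in $\Gamma$. Every class in $L$ is carried by $A$. A closed curve in $\Gamma\setminus A$ therefore lies in $L^\perp=L$, and any two such curves have intersection number zero. Hence $A$ is planarizing.

Let $a\geq|A|$ count these sides with multiplicity, and let $n$ be the number of vertices of $Z$ outside $A$. If $A$ is tricoloured, then $a\geq\ell$. Otherwise $n\geq1$, and adding one edge makes $A$ tricoloured. In both cases
$$a+n\geq\ell.\tag{5}$$

*Step 2: The size of the carrier.* Put $z=|Z|$, let $\varepsilon_Z$ be the number of interior edges of $Z$, and set $\beta=\sum_e(d(e)-2)\geq0$, summed over these edges. Counting sides gives
$$3z=a+2\varepsilon_Z+\beta .$$
The pair $(Z,A)$ has $H_0=0$ and $\dim H_2=g$. With $\eta:=\dim H_1(Z,A)$, its Euler characteristic is
$$z-\varepsilon_Z+n=g-\eta.\tag{6}$$
Eliminating $\varepsilon_Z$, we obtain
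$$z=a+2n-2g+\beta+2\eta.\tag{7}$$

*Step 3: Ordering the carrier.* We make a list of the triangles of $Z$, starting with one triangle from each component. As long as the list is incomplete, some interior edge $e$ lies in both listed and unlisted triangles of $Z$. Append all the unlisted ones, of which there are at most $d(e)-1$. The last of them is the last triangle in the whole list that contains $e$. No edge is used twice in this procedure.

Let the ordering of $Y$ begin with the *reverse* of this list. Each edge used above makes one of the triangles appended with it productive, and at most $d(e)-2$ others were appended with it. So $Z$ has at most $q+\beta$ non-productive triangles. By (7), the number $R_Z$ of its productive triangles satisfies
$$R_Z\geq z-q-\beta=a+2n-2g+2\eta-q.\tag{8}$$
The branching term $\beta$ has cancelled.

*Step 4: Ordering the rest.* Starting from $\Gamma\cup Z$, append the remaining triangles so that each has a side in the complex built so far. This is possible because the triangles of the sphere $\partial B$ are connected through their edges and include those of $\Gamma$. Each appended triangle is of one of three types.

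- **Type 1:** It brings one new vertex, and hence exactly two new edges.
- **Type 2:** It brings no new vertex but at least one new edge.
- **Type 3:** It brings no new vertex and no new edge.

Let $n_1,n_2,n_3$ be the numbers of triangles of these types. The first two types are productive. If $v_Z\leq n$ vertices of $Z$ lie in the interior of $M$, then $n_1=v-v_Z$. Hence $\kappa=R_Z+n_2+g-v_Z$, and (8) yields
$$\kappa\geq(a+n-2g)+(n-v_Z)+(g-q)+2\eta+n_2.\tag{9}$$
The last four terms are non-negative, so (5) gives $\kappa\geq\ell-2g$.

*Step 5: Equality.* Suppose $\kappa=\ell-2g$. Then
$$a+n=\ell,\qquad n=v_Z,\qquad q=g,\qquad\eta=n_2=0,$$
and (8) is an equality. Comparing (2) with (6), we see that the appended triangles do not change the Euler characteristic. A triangle of type 1 contributes $0$ and one of type 3 contributes $1$, so $n_3=0$.

It follows that $X$ collapses onto $\Gamma\cup Z$ and that $s=g+\beta$. Moreover,
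$$\dim H^1(M)=\dim H_2(M,\Gamma)\leq\dim H_2(X,\Gamma)=\dim\mathcal C(Z)=g .$$
If $\pi_1(M)$ is free of rank $s$, then the left-hand side equals $s$, and so $\beta=0$.

Every interior edge of $Z$ now lies in exactly two triangles of $Z$. Gluing the triangles along these edges gives connected surfaces $D_1,\dots,D_g$ with non-empty boundary. Let $n'$ be their total number of interior vertices. Each of the $n$ vertices outside $A$ is the image of at least one of them, so $n'\geq n$. By (6),
$$g\geq\sum_j\chi(D_j)=z-\varepsilon_Z+n'\geq g .$$
Thus all $D_j$ are discs and $n'=n=v_Z$. Their interiors are therefore embedded disjointly in the interior of $M$.

A regular neighbourhood of $\Gamma\cup Z$ is consequently a collar of $\Gamma$ with $g$ two-handles attached. Since $X$ collapses onto $\Gamma\cup Z$, it is isotopic to a regular neighbourhood of $X$ [RS72, Ch. 3], whose complement is a ball. So $M$ is a handlebody with meridians represented by the paths $\partial D_j$. Their total length is $a=\ell-n$, and $n\geq1$ if they use only two colours. ∎

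## 3. Handlebodies and the Leading Exponent in Arbitrary Genus

The previous section gives an upper bound on all amplitudes. We now construct handlebodies which come close to it.

### 3.1 Coloured Compressions

We use the following classical fact about polygons.

**Lemma 3.1** (Coloured Polygons). A properly coloured polygon in which all three colours occur has a properly coloured triangulation without interior vertices.

*Proof.* If some colour occurs only once, join that vertex to all others. Otherwise, choose three consecutive vertices with distinct colours. They exist because the colouring does not alternate between two colours. Cut off the triangle they span. The remaining polygon still has all three colours, and we conclude by induction. ∎

Let $C$ be a non-separating cycle, and let $D$ be a properly coloured triangulated disc with boundary $C$ and $v_D$ interior vertices. Then $D$ has $|C|-2+2v_D$ triangles. A *compression* cuts the surface along $C$ and caps both holes with copies of $D$. It lowers the genus by one, and we define its *cost* to be $|C|-2+v_D$.

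If $C$ is tricoloured, Lemma 3.1 allows $v_D=0$. Otherwise, coning to a vertex of the third colour gives $v_D=1$.

**Proposition 3.2** (Handlebody Fillings).

1. A sequence of $g$ compressions of $\Gamma$ with total cost $c$ defines a filling $\mathcal G$ which represents a handlebody. For some $w>0$, it satisfies $\langle\mathcal A_{\mathcal G}|1\rangle\sim w\,(\lambda\bar\lambda)^p\,\delta^{1-k-c}$.
2. There is such a sequence with $c\leq\ell-2g+16g^2$.

*Proof.* (1) The compressions, with discs $D_1,\dots,D_g$, turn $\Gamma$ into a sphere. Take the cone over this sphere with an apex of colour $0$. Then glue the two copies of $D_g,\dots,D_1$ back together, in this order. Each gluing attaches a one-handle. The result is an orientable handlebody with boundary $\Gamma$, and its dual graph is a filling with $b=1$. The set $Y$ consists of the triangles of the $g$ discs.

Order $Y$ disc by disc, starting with $D_1$. Within each disc, proceed from the leaves to the root of a spanning tree of its dual graph. Every triangle other than a root is productive, since it is the first to contain the edge it shares with its parent. Hence $s\leq g$.

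The group $\pi_1(M)$ is free of rank $g$, so $s=g$. Free groups of finite rank are Hopfian, so all relators in Proposition 2.2 are trivial. Finally, $\kappa=y-v=c$, and Proposition 2.2(3) gives the claim.

(2) Consider a surface of genus $m\geq1$ with a planarizing subgraph $A$. We shall find a compression, and a planarizing subgraph $A'$ of the compressed surface, such that
$$\text{cost}+|A'|\leq|A|-2+32m-16.\tag{10}$$
Summing (10) over $m=g,\dots,1$ then proves the claim.

We may assume that $A$ is minimal under inclusion, without regard to colours. Then $A$ has no vertex of degree one. Its complement is connected, because deleting an edge between two different components joins two planar surfaces along an arc and preserves planarity. It follows that $\chi(A)\geq1-2m$. So at most $-2\chi(A)\leq4m-2$ vertices of $A$ have degree at least three.

Choose a cycle $C\subset A$. It is non-separating, since the complement of $A$ is connected. Mark the $r\leq4m-2$ vertices of $C$ which have degree at least three in $A$. If $r=0$, compress with $v_D\leq1$ and let $A'$ be $A$ with $C$ removed. Then (10) holds.

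If $r\geq1$, the marked vertices divide $C$ into $r$ arcs. Inside the disc, draw a path parallel to each arc with the same ends.

- If the ends have different colours, the path passes through one new vertex of the third colour.
- If the ends have the same colour, it passes through two new vertices of the other two colours.

These paths divide the disc into $r$ outer polygons and one inner polygon with at most $3r$ sides. All of them are tricoloured, and we triangulate them by Lemma 3.1. Then $v_D\leq2r$.

Let $A'$ consist of the edges of $A$ outside $C$ and the sides of both copies of the inner polygon. Its complement consists of two discs and of the old complement with the outer polygons attached along boundary arcs. So $A'$ is planarizing. We have $|A'|\leq|A|-|C|+6r$, and the cost is at most $|C|-2+2r$. Since $8r\leq32m-16$, this proves (10). ∎

### 3.2 The Leading Exponent

**Theorem 3.3** (Boundaries of Arbitrary Genus). Let $\gamma$ have $2k$ vertices, genus $g\geq1$ and planarizing length $\ell$. Put
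$$\Omega:=1-k-\ell+2g .$$

1. For every filling $\mathcal G$, every boundary state $\psi$ and every $N$,
$$|\langle\mathcal A_{\mathcal G}|\psi\rangle|\leq\|\psi\|_\infty\,(\lambda\bar\lambda)^p\,\delta^{\Omega}.$$
2. If $\delta^{-\Omega}\langle\mathcal A_{\mathcal G}|\psi\rangle$ does not tend to zero, then $\mathcal G$ represents a handlebody. It has a complete system of meridians represented by edge paths of total length at most $\ell$.
3. Some handlebody filling has $\langle\mathcal A_{\mathcal G}|1\rangle$ of exact order $\delta^{\Omega-\nu}$, where $0\leq\nu\leq16g^2$.
4. Suppose $\Gamma$ contains $g$ disjoint tricoloured cycles with connected complement and total length $\ell$. Then one can take $\nu=0$, and only handlebodies contribute to the leading order of $\langle\mathcal Z_{\mathrm{man}}|1\rangle$.

*Proof.* Apply Proposition 2.2 to the ordering of Proposition 2.3. Since $\kappa\geq\ell-2g$, this gives (1). The hypothesis of (2) forces $\kappa=\ell-2g$ and forces all relators to be trivial, so Proposition 2.3 applies. Statement (3) follows from Proposition 3.2, with $\nu\geq0$ by (1). For (4), compress along the given cycles without interior vertices. The total cost is $\ell-2g$, and the last assertion follows from (2). ∎

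**Remarks 3.4.**

(a) For fixed genus, the largest exponent among all manifolds is $1-k-\ell+O(1)$, uniformly in $\gamma$. The dependence on the shape of the boundary is thus an area law, in which the area is the length of a shortest planarizing cut.

(b) The proof also applies to $g=0$, with $Z=\emptyset$ and $\ell=0$. It then recovers the dominance of balls found in [GOS23], in the present regularization.

## 4. Transition Amplitudes with a Toroidal Boundary

For a torus, the hypothesis of Theorem 3.3(4) always holds. This allows us to identify all dominant topologies and to compute the limit of the transition amplitude.

### 4.1 The Leading Order

Let $g=1$. Denote by $\mathcal S$ the finite, non-empty set of unoriented homotopy classes of non-contractible tricoloured cycles of length $\ell$. For $\alpha\in\mathcal S$, choose an oriented cycle in this class, and let $i_e$ be its algebraic intersection number with the edge $e$ of $\gamma$. Define
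$$\psi_\alpha(h):=\psi\big(\{h^{i_e}\}_e\big),\qquad h\in\mathrm{SU}(2).$$
This evaluates $\psi$ on the flat connections with trivial holonomy along $\alpha$. By gauge invariance, it does not depend on the chosen cycle or its orientation.

We call a filling *dominant* if $\delta^{k+\ell-3}\langle\mathcal A_{\mathcal G}|1\rangle$ does not tend to zero.

**Theorem 4.1** (Dominance of the Shortest Meridians). Let $\gamma$ be any toroidal boundary graph.

1. Every dominant filling is a solid torus whose meridian belongs to $\mathcal S$. Every class in $\mathcal S$ occurs.
2. For every boundary state $\psi$,
$$\lim_{N\to\infty}\delta^{k+\ell-3}\langle\mathcal Z_{\mathrm{man}}|\psi\rangle=\sum_{\alpha\in\mathcal S}\int_{\mathrm{SU}(2)}\mathrm dh\;W_\alpha(\lambda\bar\lambda,h)\,\psi_\alpha(h).\tag{11}$$
Here $W_\alpha=\sum_{\mathcal G}w_{\mathcal G}(h)(\lambda\bar\lambda)^p$, summed over the dominant fillings with meridian $\alpha$. It is independent of $\psi$.
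3. The series $W_\alpha$ converges uniformly in $h$ for small $|\lambda|$. It begins with
$$W_\alpha=\frac{n_\alpha}{(k+\ell)^{3/2}}\,(\lambda\bar\lambda)^{k+\ell-2}+O\big((\lambda\bar\lambda)^{k+\ell-1}\big),$$
where $n_\alpha\geq1$ is the number of dominant fillings with meridian $\alpha$ and $p=k+\ell-2$.

*Proof.* (1) Here $\Omega=3-k-\ell$. By Propositions 2.2 and 2.3, a dominant filling is a solid torus. Its meridian is represented by a closed edge path $P$ of length at most $\ell$, and of length at most $\ell-1$ if $P$ has only two colours.

If $P$ repeated a vertex, it would split into two closed paths of length at least two, one of them non-contractible. Iterating, we would find a non-contractible cycle of length at most $\ell-2$, contrary to Lemma 1.3. So $P$ is a cycle. If it is tricoloured, its length is $\ell$. Otherwise, a detour turns it into a tricoloured cycle of length at most $\ell$, hence exactly $\ell$. In both cases its class lies in $\mathcal S$.

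Conversely, compress along a tricoloured cycle of length $\ell$ in a class $\alpha\in\mathcal S$, without interior vertices. The cost is $\ell-2$. By Proposition 3.2(1), this gives a dominant filling with meridian $\alpha$ and $p=k+\ell-2$.

(2) By positivity of $\delta^N$, we have $|\langle\mathcal A_{\mathcal G}|\psi\rangle|\leq\|\psi\|_\infty\langle\mathcal A_{\mathcal G}|1\rangle$. So only dominant fillings contribute to the limit. For these, Proposition 2.2(3) applies with $s=1$. The variable $x_1=h$ is the holonomy along the core of the solid torus, and $\psi(\rho_h|_\Gamma)=\psi_\alpha(h)$. Summing over fillings gives (11).

(3) A dominant filling has $s=1$ and $\kappa=\ell-2$, so $y=\ell-2+v$. By (2),
$$p=(k+\ell-2)+v+(b-1).$$
The lowest order therefore has $v=0$ and $b=1$. In that case $u=b+\varepsilon-R=1$, so the only unsolved face is the root face of the bubble.

The bubble is a sphere with $p+2$ faces. The holonomy of the root face is a product of conjugates of $U_f^{\pm1}$, one for each of the other $p+1$ faces. To first order it equals $\exp(N^{-1}\sum_f\pm\xi_f)$. Each of the three components of this sum is Gaussian with variance $2(p+1)$. Formula (4) gives $w_{\mathcal G}=(p+2)^{-3/2}=(k+\ell)^{-3/2}$.

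Since $w_{\mathcal G}\leq1$, convergence follows once the number of dominant fillings is bounded exponentially in $p$. The bubbles of a filling have $p+2b$ faces in total. By (2) and $y=\ell-2+v$, a dominant filling thus has
$$p+2b+\varepsilon=3p-2k-\ell+3$$
closed faces.

Attach $\gamma$ to the external legs as an additional $123$-bubble. This gives a closed graph with $2(p+k)$ vertices and $F\geq3p-2k-\ell+3$ faces. Consider its three jackets, which are the surface embeddings given by the cyclic orders of the four colours. Every face lies in two of them, so their genera sum to
$$3+3(p+k)-F\leq5k+\ell .$$
Fix one cyclic order and root its jacket at a fixed edge of $\gamma$. This rooted map determines the colouring, and hence the filling. The number of rooted maps of bounded genus grows at most exponentially in the number of edges [BC86], which completes the proof. ∎

**Remarks 4.2.**

(a) It was conjectured in [Sch22] that the amplitude splits into terms which impose flatness together with the contractibility of a boundary cycle. Formula (11) establishes this structure at leading order for the torus, up to the positive densities $W_\alpha$, and it identifies the cycles. We do not claim that $W_\alpha$ is independent of $h$ beyond its first term.

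(b) All other manifolds drop out of (11). This includes the non-trivial connected sums computed in [Sch22] and all complements of non-trivial knots.

(c) By (2), (5) and (7), every filling satisfies $p\geq k+z\geq k+\ell-2g$. For a torus, the smallest filling therefore has exactly $2(k+\ell-2)$ tetrahedra.

### 4.2 An Example: Rectangular Tori

The boundary triangulations of [Sch22, Sec. 4.2] depend on even integers $N_x,N_t\geq2$ and an even twist $N_\gamma$. They are quotients of the square lattice $\mathbb Z^2$ by the sublattice $\Lambda$ generated by $(N_x,0)$ and $(N_\gamma,N_t)$. Each square is divided by the diagonal joining its corners with even coordinate sum. Points with two even coordinates have colour $1$, points with two odd coordinates have colour $2$, and all others have colour $3$. We have $k=N_xN_t$.

Let $(x,t)\in\Lambda$ be non-zero and put $\mu=\max(|x|,|t|)$. Every closed path in this class has length at least $\mu$. A path of length $\mu$ is obtained by taking diagonal steps followed by straight steps. There are three cases.

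- If $0<\min(|x|,|t|)<\mu$, this path is tricoloured.
- If $\min(|x|,|t|)=0$ and $\mu\geq4$, it becomes tricoloured when two straight steps are replaced by two diagonal ones.
- If $|x|=|t|$ or $\mu=2$, every path of length $\mu$ has only two colours, and a detour is needed.

The shortest tricoloured closed path in the class $(x,t)$ therefore has length
$$\ell(x,t)=\begin{cases}\mu+1&\text{if }|x|=|t|\text{ or }\mu=2,\\ \mu&\text{otherwise.}\end{cases}$$
A path that minimizes this over all non-zero classes is a cycle, by the splitting argument in the proof of Theorem 4.1(1). We obtain the following result.

**Corollary 4.3** (Hawking–Page Transition). For these boundary graphs, $\ell$ is the minimum of $\ell(x,t)$ over $\Lambda\setminus\{0\}$, and the dominant meridians are the minimizing classes. In particular, let $N_\gamma=0$ and $N_x,N_t\geq4$. Then $\langle\mathcal Z_{\mathrm{man}}|1\rangle$ is of order
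$$\delta^{\,3-N_xN_t-\min(N_x,N_t)} .$$
The spatial cycle is contractible at leading order if $N_x<N_t$, and the temporal cycle is contractible if $N_t<N_x$. Both solid tori contribute if $N_x=N_t$.

**Remarks 4.4.**

(a) The solid tori constructed in [Sch22] have the formal exponent $-N_t(3N_x-2)/2$. This equals our exponent $3-k-\ell$ for $N_x=2$, and it is strictly smaller for $N_x\geq4$.

(b) For $N_x=N_t=2$ and $N_\gamma=0$, there are four dominant meridians, namely $(2,0)$, $(0,2)$ and $(2,\pm2)$. The first two give the contributions found in [Sch22, Sec. 4.2.3].

(c) With $\tau=(N_\gamma+iN_t)/N_x$, the selection rule minimizes the maximum norm of $m+n\tau$ over integer pairs $(m,n)\neq(0,0)$, up to the one-edge correction. The continuum rule [MW10] minimizes the Euclidean norm of the same quantity.

## Summary and Outlook

We have determined the leading order of the manifold sector of the coloured Boulatov model for every toroidal boundary. The model selects solid tori from among all 3-manifolds, and it selects their meridians by a shortest-length rule. The limit is a finite sum over these meridians with convergent coefficients. For arbitrary genus, the same argument gives an area law for the exponent, and only handlebodies can attain the upper bound.

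Three questions remain. For $g\geq2$, the exact exponent is open when no handlebody attains $\Omega$, and we have not excluded that other manifolds dominate in that case. Our limits are taken order by order in the coupling, and exchanging them with the sum over all graphs requires non-perturbative control. Finally, Proposition 2.3 does not involve the gauge group. It may therefore also be useful for a coloured group field theory of Turaev–Viro type, where the cosmological constant provides the cut-off.
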